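\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{A short proof of the classification of\\
almost abelian pseudo-K\"ahler Lie algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

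\begin{document}
\maketitle

\begin{abstract}
We describe an almost abelian pseudo-K\"ahler Lie algebra by a skew-Hermitian
endomorphism, one of its eigenvectors and a real number. The description is the
same whether or not the abelian ideal is degenerate, and it gives a short proof
of the classification up to unitary isomorphism. The classification stated by
Conti and Gil-Garc\'ia needs correcting: an eighth family, starting in dimension
eight, must be added to their seven, and there are more isomorphisms than they
list. We prove the corrected statement in every dimension and signature, and
deduce which almost abelian Lie algebras carry a pseudo-K\"ahler structure.
\end{abstract}

\tableofcontents

\section*{Introduction}

Indefinite K\"ahler metrics on Lie groups are far more abundant than definite
ones, and no general classification is available. There are lists in dimension
four \cite{Ovando} and for nilpotent Lie algebras of dimension six \cite{CFU},
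as well as inductive constructions \cite{BBL}. More can be said when the Lie
algebra is \emph{almost abelian}, that is, of the form $\h\rtimes_D\R$ with $\h$
abelian. Those carrying a complex or a symplectic structure are determined in
\cite{ABDGH}, and Freibert \cite{Freibert24} has studied torsion-free structures
on them for general structure groups.\medskip

The pseudo-K\"ahler case is the subject of the paper \cite{CG} by Conti and
Gil-Garc\'ia. Its main result, \cite[Theorem 3.4]{CG}, sorts these Lie algebras
into seven families $\g_0,\dots,\g_6$ and lists the unitary isomorphisms among
their members. The proof there finds the matrix of $D$ separately for
non-degenerate and degenerate $\h$. In the second case it then computes the
stabilizer of $\h$ in the unitary group and its action on the entries of $D$,
and normalizes these entries in turn.\medskip

In this paper we give a proof that avoids these computations. Let $\xi$ be a
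normal vector to $\h$. In Section~\ref{sec:char} we observe that the Levi-Civita
connection amounts to a real number $c$ and a skew-Hermitian endomorphism $B$ of
the \emph{whole} Lie algebra with $B\xi\in\R\xi$
(Proposition~\ref{prop:char}). What remains is to put an eigenvector of $B$ in
normal form, which we do in Section~\ref{sec:class} with a single exponential
(Lemma~\ref{lem:marked}). Besides Witt's theorem, the only result we quote is
the normal form of a skew-Hermitian endomorphism \cite{BC}. It is also used in
\cite{CG}, and it is needed to define the families.\medskip

The statement of \cite[Theorem 3.4]{CG} is not correct as printed, so what we
prove is an amended version, Theorem~\ref{thm:main}. It has the same generality
and keeps the seven families with their parameters, but it adds a family $\g_7$
and completes the list of isomorphisms. Subsection~\ref{sec:compare} gives
examples showing that these changes are necessary. In Section~\ref{sec:jordan}
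we derive the corresponding amendment to the list of underlying Lie
algebras.\medskip

Two of the ideas we use come from earlier work. Recovering $D$ from a compatible
connection is the method of \cite{Freibert24}. Our formula \eqref{eq:nabla} is a
coordinate-free form of those in \cite[Section 2]{CG}, where they are derived
from the matrix of $D$. The height and modulus of an isotropic vector in $\ker B$
come from the work of Cushman and van der Kallen \cite{CvdK} on the orthogonal
group, extended to the other classical groups in \cite{Cushman}.
Lemma~\ref{lem:marked} is a version of their decomposition which allows any real
eigenvalue; we prove it in full.

\section{Characterization by the Levi-Civita connection}\label{sec:char}

A \emph{Hermitian space} is a finite-dimensional complex vector space with a
non-degenerate Hermitian form of any signature, linear in the first argument.
Orthogonal complements and adjoints refer to this form. A real vector space with
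a complex structure $J$ and a $J$-invariant scalar product $g$ is a Hermitian
space, with
\[
iX=JX,\qquad \ip XY=g(X,Y)+i\,g(X,JY).
\]
If the space is a real Lie algebra, $(J,g)$ is \emph{pseudo-K\"ahler} when the
Levi-Civita operators $\nabla_X$ are complex linear, and hence skew-Hermitian.
A \emph{unitary isomorphism} is a Lie algebra isomorphism preserving $J$ and $g$.
\medskip

Let $\h$ be a real hyperplane in a Hermitian space $E$. There is a vector
$\xi\ne0$, unique up to a real factor, such that
\[
\h=\ker\theta,\qquad\text{where}\quad \ip X\xi=\theta(X)+i\sigma(X)
\quad\text{with $\theta,\sigma$ real.}
\]
Note that $i\xi\in\h$, and that $\xi^\perp=\h\cap\ker\sigma$ has real
codimension one in $\h$.

\begin{proposition}\label{prop:char}
The Lie brackets on $E$ for which $\h$ is an abelian ideal and $(J,g)$ is
pseudo-K\"ahler are exactly
\begin{equation}\label{eq:bracket}
[X,Y]=\theta(X)\,TY-\theta(Y)\,TX,\qquad TX=BX-ic\,\sigma(X)\xi,
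\end{equation}
where $c\in\R$ and $B$ is skew-Hermitian with $B\xi\in\R\xi$. The bracket and
$\xi$ determine $(B,c)$. Replacing $\xi$ with $\xi/k$, $k\in\R\setminus\{0\}$,
replaces $(B,c)$ with $(kB,k^3c)$.
\end{proposition}

\begin{proof}
Suppose that such a bracket is given. Since $\h$ is abelian, the Koszul formula
gives $g(\nabla_XY,Z)=0$ for $X,Y,Z\in\h$. Thus $\nabla_XY=S(X,Y)\xi$ on $\h$,
where $S$ is a real bilinear form, symmetric because $\nabla$ is torsion-free.
For $Y\in\xi^\perp$ we have $S(X,iY)\xi=iS(X,Y)\xi$, so $S(X,Y)=0$. Hence
$S=-c\,\sigma\otimes\sigma$ for some $c\in\R$, that is,
\[
\nabla_XY=ic\,\sigma(X)\ip Y\xi\xi,\qquad X,Y\in\h.
\]
Both sides are complex linear in $Y$ and $\h+i\h=E$, so this holds for all
$Y\in E$. Both sides also define skew-Hermitian operators in $Y$ for every
$X\in E$. Their difference vanishes for $X\in\ker\theta$, so
\begin{equation}\label{eq:nabla}
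\nabla_XY=\theta(X)BY+ic\,\sigma(X)\ip Y\xi\xi,\qquad X,Y\in E,
\end{equation}
with $B$ skew-Hermitian. Skew-symmetrizing gives \eqref{eq:bracket}. As
$i\xi\in\h$, the subspace $\h$ is an ideal exactly when $B\h\subset\h$, which
means $B\xi\in\R\xi$.

Conversely, given $B$ and $c$ as in the statement, \eqref{eq:bracket} is the
bracket of $\h\rtimes_D\R$ with $D=T|_\h$. The connection \eqref{eq:nabla} is
torsion-free and its operators are skew-Hermitian, so it is the Levi-Civita
connection and $(J,g)$ is pseudo-K\"ahler. The last two claims follow from
\eqref{eq:nabla}, since $\theta$ and $\sigma$ are linearly independent.
\end{proof}

We write $\g(B,\xi,c)$ for this pseudo-K\"ahler Lie algebra. We call it
\emph{exceptional} if $D$ is nilpotent of rank at most one; equivalently, if it
is abelian or the product of the three-dimensional Heisenberg algebra with an
abelian one. The first part of the next lemma is known
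\cite[Proposition 1]{Freibert12}.

\begin{lemma}\label{lem:ideal}
If $\g(B,\xi,c)$ is not exceptional, $\h$ is its only abelian ideal of
codimension one. Two exceptional pseudo-K\"ahler Lie algebras are unitarily
isomorphic if and only if they have the same signature and are both abelian or
both non-abelian.
\end{lemma}

\begin{proof}
If $\h'$ is a second such ideal, then $\h\cap\h'$ is central, has codimension
one in $\h$, and contains the derived algebra $[\h,\h']$. So $D^2=0$ and $D$ has
rank at most one.

The second claim needs proof only when $D$ is nilpotent of rank one. On
$\xi^\perp$ the map $D=B$ is complex linear, hence of even real rank, hence zero.
Therefore $\im B=(\ker B)^\perp\subset\C\xi$, and $DX=\sigma(X)z\xi$ for some
$z\in\C\setminus\{0\}$. Since $D^2=0$, the vector $\xi$ is isotropic. Setting
$\xi'=w\xi$ with $|w|^2w=z$, the bracket becomes
\[
[X,Y]=\Im\bigl(\overline{\ip X{\xi'}}\,\ip Y{\xi'}\bigr)\,\xi'.
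\]
By Witt's theorem, the unitary group is transitive on nonzero isotropic vectors.
\end{proof}

\section{Classification up to unitary isomorphism}\label{sec:class}

We first find a normal form for the pair $(B,\xi)$. We then define the eight
families and identify each of them by its invariants.

\subsection{Orbits of eigenvectors}

We use the block notation of \cite{CG}. Let $\iota_m=1$ for $m$ even and
$\iota_m=i$ for $m$ odd. On $\C^{m+1}$, with basis $f_0,\dots,f_m$ and
$f_{-1}=0$, set
\[
h_m(f_j,f_{j'})=(-1)^j\iota_m\,\delta_{j+j',m},\qquad
A_{\zeta,m}f_j=\zeta f_j+f_{j-1}.
\]
The \emph{blocks of index $m$} are the following Hermitian spaces with a
skew-Hermitian endomorphism:
\begin{align*}
\Delta_m^\varepsilon(\zeta)&=(\C^{m+1},\ \varepsilon h_m,\ A_{\zeta,m}),
 &&\varepsilon=\pm1,\ \zeta\in i\R,\\
\Delta_m(\zeta,-\bar\zeta)&=(\C^{2m+2},\ h_{2m+1},\
 A_{\zeta,m}\oplus A_{-\bar\zeta,m}), &&\Re\zeta>0.
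\end{align*}
In the second kind of block, $f_0,\dots,f_m$ is the first Jordan chain and
$f_{m+1},\dots,f_{2m+1}$ is the second.

\begin{theorem}[\cite{BC}]\label{thm:BC}
A Hermitian space with a skew-Hermitian endomorphism is isomorphic to an
orthogonal sum of blocks, and the blocks are unique up to order.
\end{theorem}

The formal sum $t$ of these blocks is the \emph{type} of the endomorphism. Let
$\U$ be the set of all types, including $0$, and let $V(t)$ and $A(t)$ be the
space and the endomorphism given by $t$.\medskip

It is convenient to allow any real $\varepsilon\neq0$ in the first formula above
and any $\zeta\in\C$ in the second. This produces no new types. Rescaling the
basis shows that
$\Delta_m^\varepsilon(\zeta)\cong\Delta_m^{\sgn\varepsilon}(\zeta)$. In
$\Delta_m(\zeta,-\bar\zeta)$, multiplying the form by a nonzero real number can
be undone by rescaling the second chain, and so exchanging the chains gives
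$\Delta_m(\zeta,-\bar\zeta)\cong\Delta_m(-\bar\zeta,\zeta)$. Finally, if $P$ is a
plane spanned by isotropic vectors $y,y'$ with $\ip y{y'}=i/\iota_m$, the chains
$y\otimes f_j$ and $y'\otimes f_j$ show that
\begin{equation}\label{eq:hyp}
\Delta_m(0,0)\cong P\otimes\Delta_m^+(0)\cong\Delta_m^+(0)+\Delta_m^-(0).
\end{equation}
The same argument applies to any imaginary $\zeta$.

For real $k\ne0$, let $r_k(t)$ be the type of $kA(t)$. Replacing $f_j$ with
$k^{-j}f_j$, we see that the additive map $r_k$ sends
$\Delta_m^\varepsilon(\zeta)$ to $\Delta_m^{\varepsilon k^{-m}}(k\zeta)$ and
$\Delta_m(\zeta,-\bar\zeta)$ to $\Delta_m(k\zeta,-k\bar\zeta)$.\medskip

A \emph{marked space} is a Hermitian space $E$ with a skew-Hermitian
endomorphism $B$ and a vector $\xi\ne0$ such that $B\xi=\lambda\xi$ with
$\lambda\in\R$. Put $N=B-\lambda$. Besides $\lambda$, a marked space has the
following invariants.
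\begin{itemize}
\item The \emph{height} $m$ is the largest integer such that $\xi\in N^mE$.
\item If $\lambda=0$, the \emph{modulus} is $\mu=\iota_m\ip u\xi$, where
$B^mu=\xi$. It does not depend on $u$, because $\ker B^m\perp\im B^m$. If
$\lambda\ne0$, we set $\mu=0$.
\item The \emph{reduced type} $t$ is the type of the endomorphism induced by $B$
on $\xi^\perp/(\xi^\perp\cap\C\xi)$.
\end{itemize}

\begin{lemma}\label{lem:marked}
Every marked space is isomorphic to an orthogonal sum $M\oplus V(s)$, with
$s\in\U$ and $\xi=f_0\in M$, where
\[
\begin{array}{lll}
M=\Delta_m^\mu(0), & t=s+\Delta_{m-2}^{-\mu}(0) & \text{if }\mu\ne0,\\[2pt]
M=\Delta_m(\lambda,-\lambda), & t=s+\Delta_{m-1}(\lambda,-\lambda)
 & \text{if }\mu=0,
\end{array}
\]
and blocks of negative index are read as zero. In particular $\mu$ is real, and
$(\lambda,m,\mu,t)$ determines the marked space up to isomorphism.
\end{lemma}

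\begin{proof}
Decompose $E$ into blocks. Those having the eigenvalue $\lambda$ are of the form
$\Delta_j^\pm(0)$ if $\lambda=0$, and $\Delta_j(\lambda,-\lambda)$ otherwise. In
each of them, the component of $\xi$ is a multiple of $f_0=N^jf_j$. Let $m$ be
the least index of a block in which this component is nonzero; it will turn out
to be the height. Let $F$ be the sum of all blocks with eigenvalue $\lambda$ and
index $m$. Then
\[
\xi=\xi_0+\xi_1,\qquad 0\neq\xi_0\in F,\qquad
\xi_1=N^{m+1}w\ \text{ for some }w\in F^\perp .
\]

We first remove $\xi_1$. Choose a block of $F$ in which $\xi_0$ has a component
$zf_0\ne0$. Define $L$ by $Lf_j=z^{-1}N^{m+1-j}w$ on the chain $f_0,\dots,f_m$
of that block, and by zero on all the other basis vectors of $E$. Then
$L\xi_0=\xi_1$, and $L$ commutes with $B$ because $N\xi_1=0$. Since $L$ maps $F$
into $F^\perp$ and kills $F^\perp$, its adjoint $L^*$ maps $F^\perp$ into $F$ and
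kills $F$. Moreover $L^*$ commutes with $B$, so
\[
L^*\xi_1\in\ker N\cap N^{m+1}F=0 .
\]
Thus $Z=L-L^*$ is skew-Hermitian, commutes with $B$, and satisfies
$Z\xi_0=\xi_1$ and $Z\xi_1=0$. The unitary map $\exp Z$ commutes with $B$ and
sends $\xi_0$ to $\xi$. We may therefore assume that $\xi\in F$.

Write $F=H\otimes\Delta$ with $H$ a Hermitian space, where $\Delta=\Delta_m^+(0)$
if $\lambda=0$, while $\Delta=\Delta_m(\lambda,-\lambda)$ and $H$ is positive
definite if $\lambda\ne0$. Then $\xi=y\otimes f_0$ for some $y\in H$. If $y$ is
not isotropic, take $M=y\otimes\Delta$, which is $\Delta$ with its form
multiplied by $\ip yy$. If $y$ is isotropic, then $\lambda=0$; complete $y$ to a
plane $P$ as in \eqref{eq:hyp} and take $M=P\otimes\Delta\cong\Delta_m(0,0)$. In
all cases $M$ is non-degenerate and $B$-invariant, it is of one of the two stated
kinds, and $\xi$ is its first basis vector. Let $s$ be the type of $B$ on
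$M^\perp$.

The height and the modulus can be computed in $M$, with $u=f_m$, and they have
the stated values. Passing to $\xi^\perp/(\xi^\perp\cap\C\xi)$ deletes the first
and last basis vectors of $M$, which gives the formulas for $t$. Finally,
$(\lambda,m,\mu)$ determines $M$, and then $t$ determines $s$ by the uniqueness
in Theorem~\ref{thm:BC}.
\end{proof}

We attach the invariants $(\lambda,m,\mu,c,t)$ to $\g(B,\xi,c)$. Replacing
$(B,\xi,c)$ with $(kB,\xi/k,k^3c)$ leaves the Lie algebra unchanged and replaces
$u$ with $k^{-m-1}u$. So it acts on the invariants by
\begin{equation}\label{eq:scale}
(\lambda,m,\mu,c,t)\longmapsto
\bigl(k\lambda,\ m,\ k^{-m-2}\mu,\ k^3c,\ r_k(t)\bigr).
\end{equation}

\begin{corollary}\label{cor:inv}
Two Lie algebras $\g(B,\xi,c)$ whose invariants are related by \eqref{eq:scale}
for some real $k\neq0$ are unitarily isomorphic. The converse holds if they are
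not exceptional.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:marked} and \eqref{eq:bracket}. In
the non-exceptional case, a unitary isomorphism matches the abelian ideals by
Lemma~\ref{lem:ideal}. After rescaling it matches the vectors $\xi$, and then the
pairs $(B,c)$ by Proposition~\ref{prop:char}.
\end{proof}

\subsection{Classification in arbitrary dimension}

Fix $t\in\U$ and write $V=V(t)$, $A=A(t)$. For a block $\Delta$ of index $j$
occurring in $t$, let $v(\Delta)\in V$ be the vector $f_j$ in the first copy of
$\Delta$. Let $X_t$ be the set of collections $x=(x_j^\pm)_{j\ge0}$ of
nonnegative real numbers such that $x_j^\pm=0$ unless $\Delta_j^\pm(0)$ occurs in
$t$, and such that for each $j$ either $x_j^+x_j^-=0$ or $x_j^+=x_j^-=1$. For
nonzero $x\in X_t$, set
\[
v(x)=\sum_{j,\pm}x_j^\pm\,v(\Delta_j^\pm(0)),\qquad
\ell=\ell(x)=\max\{j\mid x_j^++x_j^->0\},\qquad
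\nu=\nu(x)=(x_\ell^+)^2-(x_\ell^-)^2 .
\]
The families are obtained from two constructions.
\begin{itemize}
\item Let $E=V\oplus\C\eta$, with $\eta\perp V$ and
$\ip\eta\eta=\varepsilon=\pm1$. For $a\in\R$, set
$\g_0(t,a,\varepsilon)=\g(A\oplus0,\,\varepsilon i\eta,\,-\varepsilon a)$. Here
$\h=V\oplus\R\eta$, and $D=\ad(i\eta)|_\h$ equals $A\oplus a$.
\item Let $E=\C\xi\oplus V\oplus\C\eta$, with $\xi,\eta$ isotropic and orthogonal
to $V$, and $\ip\eta\xi=-i$. For $a,c_1,c_2\in\R$ and $v\in V$, consider
$\g(B,\xi,c_2)$, where
\begin{equation}\label{eq:B}
B\xi=-a\xi,\qquad BX=AX+i\ip Xv\xi\quad(X\in V),\qquad B\eta=c_1\xi+v+a\eta .
\end{equation}
Here $\h=\C\xi\oplus V\oplus\R\eta$. The map $D=\ad(i\eta)|_\h$ agrees with $B$
on $\C\xi\oplus V$, and $D\eta=B\eta+ic_2\xi$. The families $\g_1,\dots,\g_7$
correspond to the following choices:
\[
\begin{array}{l|cccc}
 & a & v & c_1 & c_2\\ \hline
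\g_1(t,c_2) & 1&0&0&c_2\\
\g_2(t,x) & 0&v(x)&0&0\\
\g_3(t,x) & 0&v(x)&0&1\\
\g_4(t,c_1) & 0&0&c_1&1\\
\g_5(t) & 0&0&1&0\\
\g_6(t) & 0&0&0&0\\
\g_7(t,\ell,c_2) & 1&v(\Delta_\ell(1,-1))&0&c_2
\end{array}
\]
In $\g_2$ and $\g_3$ we require $0\neq x\in X_t$. In $\g_7$ we require that
$\Delta_\ell(1,-1)$ occur in $t$.
\end{itemize}
Setting $e_{2n-1}=\eta$, $e_{2n}=i\eta$ and, in the second construction,
$e_1=\xi$, $e_2=i\xi$, one sees that $\g_0,\dots,\g_6$ are exactly the families
of \cite[Subsection 3.2]{CG}. The map $r$ used there is $r_{-1}$.

\begin{theorem}\label{thm:main}
Every almost abelian pseudo-K\"ahler Lie algebra is unitarily isomorphic to a
member of one of the families $\g_0,\dots,\g_7$. Two distinct members are
unitarily isomorphic precisely when they form one of the following pairs, where
$k\in\R\setminus\{0\}$:
\begin{enumerate}
\item two abelian members of the same signature, the abelian members being
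$\g_0(t,0,\varepsilon)$ and $\g_6(t)$ with $A(t)=0$;
\item $\g_0(t,a,\varepsilon)$ and $\g_0(r_{-1}(t),-a,\varepsilon)$;
\item $\g_2(t,x)$ and $\g_2(r_k(t),x')$, with $\ell(x')=\ell(x)$ and
$\nu(x')=k^{\ell(x)+4}\nu(x)$;
\item $\g_6(t)$ and $\g_6(r_k(t))$;
\item $\g_3(t,x)$ and $\g_3(t,x')$, with $\ell(x')=\ell(x)$ and $\nu(x')=\nu(x)$;
\item any two of $\g_5(t)$ and the $\g_4(t,c_1)$, $c_1\in\R$, for a fixed $t$
with $A(t)=0$.
\end{enumerate}
\end{theorem}

In view of Corollary~\ref{cor:inv}, we only need the invariants of the families.

\begin{lemma}\label{lem:table}
In each family the reduced type is the parameter $t$, and the other invariants
are as follows:
\[
\begin{array}{l|c|c|l}
 & \lambda & c & (m,\mu)\\ \hline
\g_0 & 0 & -\varepsilon a & (0,\varepsilon)\\
\g_1 & -1 & c_2 & (0,0)\\
\g_2 & 0 & 0 & (\ell+2,-1/\nu)\text{ if }\nu\ne0,\quad(\ell+1,0)\text{ if }\nu=0\\
\g_3 & 0 & 1 & (\ell+2,-1/\nu)\text{ if }\nu\ne0,\quad(\ell+1,0)\text{ if }\nu=0\\
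\g_4 & 0 & 1 & (1,1/c_1)\text{ if }c_1\ne0,\quad(0,0)\text{ if }c_1=0\\
\g_5 & 0 & 0 & (1,1)\\
\g_6 & 0 & 0 & (0,0)\\
\g_7 & -1 & c_2 & (\ell+1,0)
\end{array}
\]
\end{lemma}

\begin{proof}
The values of $t$, $\lambda$ and $c$ are immediate from the definitions. In
$\g_0$, and whenever $v=0$, the space $V$ splits off and $(m,\mu)$ is read off
the line or plane $V^\perp$.

In $\g_2$, $\g_3$ and $\g_7$ we have $c_1=0$. Put $B'=B-a$ and $A'=A-a$. Since
$N^*=-B'$, we have $m\ge j$ if and only if $\ker(B')^j\subset\xi^\perp$. By
\eqref{eq:B}, for $X\in V$,
\[
(B')^{\ell+1}(\eta+X)\equiv(A')^\ell(v+A'X)\pmod{\C\xi}.
\]
The right-hand side is nonzero: in some block of index $\ell$, the vector $v$,
and hence $v+A'X$, has a nonzero coefficient along $f_\ell$. Therefore
\begin{equation}\label{eq:star}
(B')^{\ell+1}u\in\C\xi\quad\Longrightarrow\quad u\in\xi^\perp,
\end{equation}
and in particular $m\ge\ell+1$. On the other hand $(A')^{\ell+1}v=0$, so
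$(B')^{\ell+2}\eta\in\C\xi$.

In $\g_7$ we have $B'\xi=-2\xi$. So $(B')^{\ell+2}$ kills $\eta+z\xi$ for a
suitable $z\in\C$, and $m=\ell+1$. In $\g_2$ and $\g_3$ we have
\[
B^{\ell+2}\eta=i\ip{A^\ell v}{v}\xi=i\iota_\ell\nu\,\xi,\qquad B^{\ell+3}\eta=0 .
\]
If $\nu=0$, this gives $m=\ell+1$, and $\mu=0$ by \eqref{eq:star}. If $\nu\ne0$,
it gives $m=\ell+2$, and taking $u=\eta/(i\iota_\ell\nu)$ we find $\mu=-1/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:char}, every almost abelian pseudo-K\"ahler Lie algebra
has the form $\g(B,\xi,c)$. We use \eqref{eq:scale} to bring its invariants into
the table of Lemma~\ref{lem:table}, and we record all the ways of doing so. The
following four cases are disjoint, exhaustive and preserved by \eqref{eq:scale}.
\begin{itemize}
\item \emph{$\lambda\ne0$.} Exactly one $k$ makes $\lambda=-1$. If $m=0$, we
obtain the invariants of $\g_1(t,c)$. If $m\ge1$, then $t$ contains
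$\Delta_{m-1}(1,-1)$ by Lemma~\ref{lem:marked}, and we obtain those of
$\g_7(t,m-1,c)$.
\item \emph{$\lambda=0$, $m=0$ and $\mu\ne0$.} Exactly two values of $k$,
opposite to each other, make $|\mu|=1$. This gives $\g_0$ and the pairs (2).
\item \emph{$\lambda=0$, and either $m=\mu=0$, or $m=1$ and $\mu\neq0$.} If
$c\ne0$, exactly one $k$ makes $c=1$, which gives $\g_4$. If $c=0$ and $m=1$,
exactly one $k$ makes $\mu=1$, which gives $\g_5$. If $c=m=0$, then $k$ is free,
which gives $\g_6$ and the pairs (4).
\item \emph{$\lambda=0$, and either $m\ge2$ and $\mu\ne0$, or $m\ge1$ and
$\mu=0$.} These values of $(m,\mu)$ correspond bijectively to the pairs
$(\ell,\nu)$ through the table, and each is realized by some $x\in X_t$. Indeed,
if $\mu\neq0$, then $t$ contains $\Delta_{m-2}^{-\sgn\mu}(0)$ by
Lemma~\ref{lem:marked}, and we let $x$ be $|\mu|^{-1/2}$ on this block and zero
elsewhere. If $\mu=0$, then $t$ contains $\Delta_{m-1}^+(0)+\Delta_{m-1}^-(0)$ by
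Lemma~\ref{lem:marked} and \eqref{eq:hyp}, and we let $x$ be $1$ on these two
blocks and zero elsewhere. If $c\ne0$, exactly one $k$ makes $c=1$, which gives
$\g_3$ and the pairs (5). If $c=0$, then $k$ is free and multiplies $\nu$ by
$k^{\ell+4}$, which gives $\g_2$ and the pairs (3).
\end{itemize}
By Corollary~\ref{cor:inv}, this proves the first assertion, and also the second
for non-exceptional members.

In an exceptional member $D$ is nilpotent, and it vanishes on $V$, where its rank
is even. This forces $a=0$, $A=0$ and $v=0$. So the exceptional members are
exactly those named in (1) and (6). When $A(t)=0$, the type $t$ is determined by
its signature, and Lemma~\ref{lem:ideal} completes the proof.
\end{proof}

\subsection{Comparison with the earlier statement}\label{sec:compare}

Theorem~\ref{thm:main} differs from \cite[Theorem 3.4]{CG} in the family $\g_7$,
in the precise form of (3), and in the pairs (5) and (6).

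\begin{example}
Take $E=\Delta_1(-1,1)$, $\xi=f_0$ and $c=0$; this is $\g_7(\Delta_0(1,-1),0,0)$,
of real dimension eight. Then
\[
\h=\C f_0\oplus\C f_1\oplus\C f_2\oplus\R f_3,\qquad
D\sim\begin{pmatrix}-1&1\\0&-1\end{pmatrix}\oplus
\begin{pmatrix}-1&1\\0&-1\end{pmatrix}\oplus
\begin{pmatrix}1&1\\0&1\end{pmatrix}\oplus(1).
\]
This is not isomorphic to a member of $\g_0,\dots,\g_6$, even as a Lie algebra.
Indeed, $D$ is invertible, so $\h$ is the derived algebra, and an isomorphism
would conjugate $D$ to a multiple of the corresponding map in $\g_0$ or $\g_1$.
That map is the direct sum of the complex linear map $A$ and a diagonalizable
one. Its real Jordan blocks of size two therefore come in pairs, whereas $D$ has
three of them.

The case is lost in \cite{CG} at the point where $A-a$ is claimed to be
invertible for real $a\neq0$, which can fail in indefinite signature. The members
of $\g_7$ have dimension at least eight and satisfy $\operatorname{tr}D=-1$. So
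the seven families do suffice in dimension at most six, and for unimodular Lie
algebras.
\end{example}

\begin{remark}
The pairs (3) and (5) show that $x$ matters only through $\ell(x)$ and $\nu(x)$.
For instance, if $t=\Delta_1^+(0)+\Delta_0^+(0)$ and $x_1^+=1$, the isomorphism
class of $\g_3(t,x)$ does not depend on $x_0^+$. This is because the centralizer
of $A(t)$ mixes blocks of different indices, as $\exp Z$ does in the proof of
Lemma~\ref{lem:marked}.

The pairs (6) already occur in dimension four. The brackets of $\g_5(0)$ and
$\g_4(0,0)$ are $[e_4,e_3]=e_1$ and $[e_4,e_3]=e_2$ respectively, and $J$ itself
is a unitary isomorphism from the first to the second.
\end{remark}

\section{The underlying Lie algebras}\label{sec:jordan}

The normal form also shows which almost abelian Lie algebras occur. Write
$J_m(\alpha)$ for the real Jordan block of size $m+1$ and eigenvalue $\alpha$,
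with $J_{-1}(\alpha)=0$. Let $\mathcal Q$ be the set of real Jordan types of the
endomorphisms $A(s)$, $s\in\U$.

\begin{corollary}
The Lie algebra $\R^{2n-1}\rtimes_D\R$ carries a pseudo-K\"ahler structure if and
only if, for some $\alpha\in\R$ and $m\ge0$, the Jordan type of $D$ lies in one
of
\[
J_0(\alpha)+\mathcal Q,\qquad J_m(0)+J_{m+1}(0)+\mathcal Q,\qquad
2J_m(-\alpha)+J_m(\alpha)+J_{m-1}(\alpha)+\mathcal Q .
\]
\end{corollary}

\begin{proof}
The Lie algebra determines $D$ up to conjugation and scale, by
Lemma~\ref{lem:ideal} or, in the exceptional case, by the rank of $D$. The list
is invariant under scaling. By Lemma~\ref{lem:marked}, the maps that occur are
$D_M\oplus A(s)$ with $s$ arbitrary, where $D_M$ is the restriction of $T$ to
$M\cap\h$. If $\dim_\C M=1$, then $D_M$ is an arbitrary real scalar, which gives
the first family. Assume now that $\dim_\C M\geq2$.

The subspace $M\cap\h$ is obtained from $M$ by replacing the complex line through
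the last basis vector with a real line $\R\eta$. So for $c=0$ the type of $D_M$
is $J_m(0)+J_{m-1}(0)$ if $\mu\ne0$, and
$2J_m(\lambda)+J_m(-\lambda)+J_{m-1}(-\lambda)$ if $\mu=0$. These give the second
and third families.

Changing $c$ only adds a multiple of $\xi$ to
$(D_M+\lambda)\eta\in\xi^\perp$. If $\xi=(B+\lambda)X$ for some
$X\in M\cap\xi^\perp$, this is undone by adding a complex multiple of $X$ to
$\eta$. We can take $X=\xi/(2\lambda)$ if $\lambda\ne0$, and $X=f_1$ if
$\lambda=0$ and $\dim_\C M\ge3$. In the remaining case $D_M$ is a $3\times3$
matrix of square zero. Its type is $3J_0(0)$ or $J_0(0)+J_1(0)$, both of which
are in the list.
\end{proof}

The types in the third family with $\alpha\ne0$ and $m\ge1$ come from $\g_7$, and
they should be added to the list in \cite[Theorem 4.4]{CG}. No nilpotent type is
affected. In particular, the conclusion of \cite[Corollary 4.5]{CG} stands: a
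nilpotent almost abelian Lie algebra with a complex structure carries a
pseudo-K\"ahler structure.

\end{document}
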